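\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tw}{tw}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}

\begin{document}
\title{\bf Optimal Tree-Decompositions with\\ Bags of Quadratic Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $K_p$-minor-free graph has a minimum-width tree-decomposition whose bags induce subgraphs of treewidth $O(p^2)$. This improves the polynomial bound of Hendrey and Wood, and is tight up to a constant factor, even if the width is unrestricted. For an arbitrary excluded minor we determine the best bound up to a polylogarithmic factor. The proofs use neither the Grid Minor Theorem nor the Flat Wall Theorem.

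We also show that the bags cannot be required to have bounded pathwidth, even for $K_7$-minor-free graphs. This answers a question of Hendrey, Hickingbotham, Hodor and Wood.
\end{abstract}

\section{Introduction}

A tree-decomposition can be judged by the size of its bags, or by the structure of the subgraphs that they induce. This paper determines how well both aims can be met at once in graphs\footnote{Graphs are finite and simple, and logarithms are binary. A graph $J$ is a \emph{minor} of $G$ if $G$ has disjoint connected \emph{branch sets}, one for each vertex of $J$, such that adjacent vertices of $J$ have adjacent branch sets.} excluding a complete minor.

A \emph{tree-decomposition} of a graph $G$ assigns a \emph{bag} $B_x\subseteq V(G)$ to each node $x$ of a tree, so that each edge of $G$ has both ends in some bag, and the nodes whose bags contain any given vertex form a non-empty subtree. Its \emph{width} is $\max_x|B_x|-1$. The \emph{treewidth} $\tw(G)$ is the least possible width, and a tree-decomposition attaining it is \emph{optimal}. \emph{Pathwidth} is defined in the same way with paths in place of trees. The treewidth or pathwidth of a bag $B$ means that of $G[B]$.

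Liu, Norin and Wood~\cite{LNW} showed that $K_p$-minor-free graphs have tree-decompositions, of unrestricted width, whose bags have treewidth bounded in terms of $p$. Hendrey and Wood~\cite{HW} showed that the tree-decomposition can be taken to be optimal. Their proof combines the Grid Minor Theorem with a form of the Flat Wall Theorem, and bounds the treewidth of the bags by an unspecified polynomial in $p$. Our main result gives the correct order of growth.

\begin{thm}\label{Main}
There is a constant $c$ such that for every integer $p\geq 1$, every $K_p$-minor-free graph has an optimal tree-decomposition whose bags all have treewidth at most $cp^2$.
\end{thm}

To our knowledge, this bound is new even without the word `optimal'. For sparse excluded minors we obtain a better bound. Let $\|X\|:=|V(X)|+|E(X)|$.

\begin{thm}\label{General}
There is a constant $c$ such that for every graph $X$ with $\|X\|\geq 4$, every $X$-minor-free graph has an optimal tree-decomposition whose bags all have treewidth at most $\|X\|(\log\|X\|)^c$.
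\end{thm}

Theorems~\ref{Main} and~\ref{General} are proved in Sections~\ref{Complete} and~\ref{Routing} respectively. Lower bounds come from the example used for surfaces in~\cite{HW}. For all large $n$ there is a $256$-regular $n$-vertex graph in which every tree-decomposition has a bag of treewidth at least $n/4$~\cite[Theorem~4.37]{LNW}. This graph is $X$-minor-free if $129n<\|X\|$. So Theorem~\ref{Main} is tight up to the value of $c$, and Theorem~\ref{General} is tight up to the polylogarithmic factor.

Now consider pathwidth. If the width is unrestricted, then bags of bounded pathwidth are achievable in every proper minor-closed class~\cite{LNW}. Hendrey, Hickingbotham, Hodor and Wood~\cite{HHHW} achieved this with optimal width for planar graphs, for graphs on a fixed surface, and for graphs excluding a double-apex-forest minor. They asked whether the same holds in every proper minor-closed class. Since trees have unbounded pathwidth, the next theorem, proved in Section~\ref{Pathwidth}, shows that it does not.

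\begin{thm}\label{NoPathwidth}
For every outerplanar graph $O$ there is a graph $G$ such that every optimal tree-decomposition of $G$ has a bag $B$ for which $G[B]$ contains a copy of $O$. Moreover, $G$ can be made planar by deleting two vertices, and so is $K_7$-minor-free.
\end{thm}

\subsection{Method}

As in~\cite{HW}, the only property of a bag $S$ that we use is that it is `well-linked'. An \emph{$r$-book} with \emph{spine} $Z$ is a union of $r$ graphs, called \emph{pages}, such that $Z$ is well-linked in each page and any two pages have exactly the vertices of $Z$ in common. We find two pages inside $G[S]$ with a spine of size $\Omega(\tw(G[S]))$, and the rest of $G$ provides a third. It then remains to prove the following.

\begin{thm}\label{BookMinor}
There is a constant $c$ such that for every integer $t\geq1$, every $3$-book whose spine has at least $ct^2$ vertices has a $K_t$ minor.
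\end{thm}

The difficulty is to avoid logarithmic losses. Chekuri and Chuzhoy~\cite{CC13,CC16} split graphs into parts of large treewidth with a polylogarithmic loss, and Chuzhoy~\cite{Chuzhoy} split bounded-degree graphs in two with a constant loss. Section~\ref{Splitting} achieves a constant loss with no degree bound. The ideas of minimising the total boundary of a partition, and of passing to a minimal graph, come from those papers. Section~\ref{Books} deduces that three pages can be traded for many. Section~\ref{Routing} uses these pages to join spine vertices in pairs, by a local version of the cut-matching game~\cite{KRV,KKOV} together with region growing~\cite{LR}. Section~\ref{Complete} builds the minor in rounds, each of which spends more per edge on far fewer missing edges. This is similar in spirit to the construction of complete minors in expanders by Krivelevich and Nenadov~\cite{KN}. For bags $S$ with $\tw(G[S])=\Omega(|S|)$, the $O(p^2)$ bound also follows from the separator theorem of Conroy, Le and Spalding-Jamieson~\cite{CLS}.

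The method has the following by-product for Cartesian products.

\begin{cor}\label{Product}
There is a constant $c$ such that if $\tw(H)\geq ct^2$, then $H\mathbin{\square}K_2$ has a $K_t$ minor.
\end{cor}

Reed and Wood~\cite{RW} proved this with $t^4\sqrt{\log t}$ in place of $t^2$. Hatzel, Komosa, Pilipczuk and Sorge~\cite{HKPS} proved a related result for brambles of congestion~2 with a polylogarithmic loss.

\section{Well-Linked Sets}

This section collects the standard tools that we need. Write $w(G):=\tw(G)+1$. Throughout, $a,b,b',c_1,c_2,\dots$ are absolute positive integer constants.

A \emph{separation} of $G$ is a pair $(A,B)$ of vertex sets with $G=G[A]\cup G[B]$, and its \emph{order} is $|A\cap B|$. If $|X|=|Y|$, then an \emph{$X$--$Y$ linkage} is a set of $|X|$ disjoint paths, each starting in $X$ and ending in $Y$. A set $Z\subseteq V(G)$ is \emph{well-linked} in $G$ if there is an $X$--$Y$ linkage for all $X,Y\subseteq Z$ of equal size. By Menger's Theorem, this holds if and only if every separation $(A,B)$ has order at least $\min\{|A\cap Z|,|B\cap Z|\}$. Such sets are called irreducible in~\cite{HW}.

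Each vertex of $X\cap Y$ is a one-vertex path in any $X$--$Y$ linkage. So adding $Z\setminus Z'$ to both $X$ and $Y$ shows:
\begin{equation}\label{Restrict}
\text{if $Z$ is well-linked in $G$, then each $Z'\subseteq Z$ is well-linked in $G-(Z\setminus Z')$.}
\end{equation}

\begin{lem}[{\cite{Thomas}; see also \cite[Lemmas~5 and~10]{HW}}]\label{Lean}
Every graph $G$ has an optimal tree-decomposition whose bags are well-linked in $G$. In particular, $G$ has a well-linked set of size $w(G)$.
\end{lem}

\begin{lem}[\cite{RS2}]\label{Balanced}
For every graph $G$ and $X\subseteq V(G)$, there is a separation $(A,B)$ of order at most $w(G)$ with $|X\setminus A|,|X\setminus B|\leq\frac23|X|$. In particular, every well-linked set has size at most $3w(G)$.
\end{lem}

Let $Z$ be well-linked in $G$ with $|Z|=3n$. A separation $(A,B)$ is \emph{small} for $(G,Z)$ if $|A\cap B|<n$ and $|A\cap Z|<n$. If $(A,B)$ has order less than $n$, then exactly one of $(A,B)$ and $(B,A)$ is small, and it is $(A,B)$ whenever $|A\cap Z|\leq 2n$. The \emph{rank} $\rho(X)$ of $X\subseteq V(G)$ is the minimum order of a small separation $(A,B)$ with $X\subseteq A$, or $n$ if there is none. This is an instance of the tangle matroid of Robertson and Seymour~\cite{RS10}.

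\begin{lem}\label{Matroid}
The function $\rho$ is the rank function of a matroid on $V(G)$, in which every $n$-subset of $Z$ is independent. For every small separation $(A,B)$:
\begin{itemize}
\item[(a)] $\rho(A\cup X)=\rho((A\cap B)\cup X)$ for all $X\subseteq V(G)$;
\item[(b)] every independent set $I$ with $A\cap B\subseteq I\subseteq B$ is well-linked in $G[B]$.
\end{itemize}
\end{lem}

\begin{proof}
By definition, $\rho$ is monotone and every $n$-subset of $Z$ has rank $n$. The separation $(X,V(G))$ shows that $\rho(X)\leq|X|$. If $(A,B)$ and $(A',B')$ are small, then $(A\cap A',B\cup B')$ and $(A\cup A',B\cap B')$ have the same total order as they do, and each is small or has order at least $n$. This gives submodularity for two sets of rank less than $n$. If one of the sets has rank $n$, then submodularity follows from monotonicity.

For (a), let $(A',B')$ be small with $(A\cap B)\cup X\subseteq A'$. Then $(A\cup A')\cap B\cap B'\subseteq A'\cap B'$. So $(A\cup A',B\cap B')$ is small, and its order is at most that of $(A',B')$.

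For (b), suppose that $(P,Q)$ is a separation of $G[B]$ of order less than both $|P\cap I|$ and $|Q\cap I|$. The separation $(A\cup P\cup I,Q)$ of $G$ has order $|P\cap Q|+|I\setminus P|<|I|\leq n$. It is not small, since $I$ is independent. So $|Q\cap Z|<n$, and by symmetry $|P\cap Z|<n$. Since $V(G)=A\cup P\cup Q$, we obtain $|Z|<3n$, a contradiction.
\end{proof}

\section{Splitting with Constant Loss}\label{Splitting}

This section shows that one page can be split into two at the cost of a constant factor. The first step is to cut off a part whose treewidth is a small constant fraction of the whole.

\begin{lem}\label{SmallSide}
For every $\epsilon\in(0,1)$ there exists $\delta>0$ such that every graph $G$ with $k:=w(G)\geq 2/\delta$ has a separation $(A,B)$ of order at most $\epsilon k$ with $\delta k\leq w(G[A])\leq\epsilon k$.
\end{lem}

\begin{proof}
Let $q:=18/\epsilon+1$ and $\delta:=\epsilon/(18q^2)$. Let $d:=\delta k$ and $s:=\epsilon k/3=6q^2d$. View each $P\subseteq E(G)$ as a graph whose vertex set $V(P)$ consists of the ends of its edges. Let $\partial P:=V(P)\cap V(E(G)\setminus P)$. Call $P$ a \emph{piece} if $|\partial P|\leq s$ and $w(P)\leq d$. Single edges are pieces.

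Let $P$ be the union of disjoint pieces $P_1$ and $P_2$. Each component of $G[V(P)]-(\partial P_1\cup\partial P_2)$ is a subgraph of $P_1$ or $P_2$, so $w(G[V(P)])\leq 2s+d\leq\epsilon k$. If $w(P)>d$, then the separation with $A=V(P)$ and $A\cap B=\partial P$ is as required. So assume that $w(P)\leq d$ for every such union.

By Lemma~\ref{Balanced} applied to $\partial P$ in the graph $P$, any set $P$ with $w(P)\leq d$ has a partition into $P'$ and $P''$ with
\[|\partial P'|,|\partial P''|\leq\tfrac23|\partial P|+d\quad\text{and}\quad|\partial P'|+|\partial P''|\leq|\partial P|+2d.\]
Apply this to $P_1\cup P_2$, and then to both parts. Since $\frac49\cdot2s+\frac53d\leq s$, the resulting sets are pieces. Define the \emph{cost} of a collection of pieces to be the sum of their values $|\partial P|$. We have partitioned $P_1\cup P_2$ into pieces with cost at most
\begin{equation}\label{Resplit}
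|\partial(P_1\cup P_2)|+6d\leq|\partial P_1|+|\partial P_2|-|V(P_1)\cap V(P_2)|+6d.
\end{equation}

The branchwidth of $G$ is at most $k$~\cite{RS10}. That is, $E(G)$ can be recursively split in two, down to single edges, so that each set $P$ that arises has $|\partial P|\leq k$.

\begin{claim}
Each such set $P$ has a partition into pieces with cost at most $|\partial P|+s$.
\end{claim}

This is clear for single edges. Otherwise, by induction, $P$ has a partition into pieces with cost at most $2(k+s)\leq3k$. Choose one with minimum cost, and subject to this with fewest pieces. At most one piece $P_i$ has $|\partial P_i|\leq s/2$, since two could be merged. So there are at most $6k/s+1=q$ pieces. By \eqref{Resplit}, any two share at most $6d$ vertices. A vertex of $\partial P_i$ that lies in no other piece belongs to $\partial P$. Thus the cost is at most $|\partial P|+6q^2d$, which proves the claim.

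Taking $P=E(G)$, we find at most $s$ vertices whose deletion leaves each edge-containing component inside a piece. Hence $k\leq s+d$, a contradiction.
\end{proof}

\begin{lem}\label{Minimal}
Suppose that $Z$ is well-linked in $G$, but not in $G-v$ for any $v\notin Z$. If $Y$ is well-linked in $G$ and $|Y|=3m$, then $Z$ has rank $m$ for $(G,Y)$.
\end{lem}

\begin{proof}
Let $\rho$ be the rank function for $(G,Y)$, and suppose that $\rho(Z)<m$. Choose a small separation $(A,B)$ of order $\rho(Z)$ with $Z\subseteq A$ and with $A$ maximal. Let $W:=A\cap B$ and $v\in Y\setminus A$. By maximality, $\rho(A\cup\{v\})>|W|$. By Lemma~\ref{Matroid}, $W\cup\{v\}$ is independent, and thus well-linked in $G[B]$. By \eqref{Restrict}, $W$ is well-linked in $G[B]-v$.

Consider an $X$--$X'$ linkage in $G$, where $X,X'\subseteq Z$, and direct its paths away from $X$. Its maximal subpaths in $G[B]$ form a $W^-$--$W^+$ linkage for some $W^-,W^+\subseteq W$. Replace them by a $W^-$--$W^+$ linkage in $G[B]-v$. In the resulting digraph, vertices of $X$ have indegree~0, vertices of $X'$ have outdegree~0, and all other indegrees and outdegrees equal~1. So it contains an $X$--$X'$ linkage. Thus $Z$ is well-linked in $G-v$, a contradiction.
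\end{proof}

\begin{lem}\label{Peel}
There exists $c_1$ such that the following holds for every integer $m\geq1$. Let $Z_1,Z_2,Z_3$ be disjoint sets of size $c_1m$ whose union $Z$ is well-linked in $G$. Then there are subgraphs $C,D$ of $G$ and $m$-sets $Z_i'\subseteq Z_i\setminus V(D)$ such that:
\begin{itemize}
\item $W:=V(C)\cap V(D)$ has size $m$ and is well-linked in $D$, and
\item $W\cup Z_1'\cup Z_2'\cup Z_3'$ is well-linked in $C$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\delta$ from Lemma~\ref{SmallSide} with $\epsilon:=1/100$. Let $c_1:=\lceil6/\delta\rceil$ and $n:=c_1m$. By deleting vertices, we may assume that Lemma~\ref{Minimal} applies. Let $k:=w(G)$. Lemma~\ref{Balanced} gives $k\geq n$. The rank of $Z$ never exceeds $|Z|$, so Lemmas~\ref{Lean} and~\ref{Minimal} give $k\leq3|Z|+2\leq11n$. Let $(A_0,B_0)$ be given by Lemma~\ref{SmallSide}. Thus
\[6m\leq w(G[A_0])\leq\epsilon k<n/6.\]

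By Lemma~\ref{Balanced}, $G[A_0]$ has a separation $(P,Q)$ of order at most $\epsilon k$ with at least a third of $A_0\cap Z$ on each side. The separation $(P\cup B_0,Q)$ of $G$ has order at most $2\epsilon k$, so $|A_0\cap Z|\leq6\epsilon k<n$. Hence $(A_0,B_0)$ is small for $(G,Z)$.

Let $(A,B)$ be a small separation of minimum order with $A_0\subseteq A$. By Lemma~\ref{Matroid}(a), $\rho(A\cap B)=\rho(A)=|A\cap B|$. Each $Z_i$ is independent and $|A\cap B|+3m\leq n$. So $A\cap B$ extends to an independent set $I$ by adding an $m$-set $Z_i'\subseteq Z_i$ for each $i$. The added vertices lie outside $A$, since $A\cap B$ spans $A$. By Lemma~\ref{Matroid}(b), $I$ is well-linked in $G[B]$.

Let $Y$ be a well-linked set of size $6m$ in $G[A]$. We claim that $A\cap B$ has rank at least $m$ for $(G[A],Y)$. Otherwise $G[A]$ has a separation $(P,Q)$ of order less than $m$ with $A\cap B\subseteq P$ and $|Q\cap Y|>4m$. Then $(P\cup B,Q)$ is a separation of $G$ of the same order. Since $|B\cap Z|\geq m$, we have $|Q\cap Z|<m$. So $(P\cup B\cup Z,Q)$ has order less than $2m$ and is small for $(G,Y)$, contrary to Lemma~\ref{Minimal}.

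Thus $A\cap B$ contains an $m$-set $W$ that is independent for $(G[A],Y)$. By Lemma~\ref{Matroid}(b) applied to the separation $(\varnothing,A)$, the set $W$ is well-linked in $D:=G[A]$. By \eqref{Restrict}, we may take $C:=G[B]-((A\cap B)\setminus W)$.
\end{proof}

\begin{lem}\label{Split}
Let $c_2:=4c_1^2$. Let $X_1,X_2$ be disjoint sets of size $c_2m$ whose union is well-linked in $G$. Then there are disjoint subgraphs $F_1,F_2$ of $G$ such that for each $i$, some $m$-subset of $X_i$ is well-linked in $F_i$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{Peel} to the two halves of $X_1$ and one half of $X_2$. This gives subgraphs $C$ and $D_1$ meeting in a set $W_1$ that is well-linked in $D_1$, and sets $X_i'\subseteq X_i$ such that $W_1\cup X_1'\cup X_2'$ is well-linked in $C$. Each of these three sets has size $2c_1m$. Apply Lemma~\ref{Peel} to them in $C$. This gives subgraphs $C'$ and $D_2$ meeting in a set $W_2$, and subsets $W_1'\subseteq W_1$ and $X_i''\subseteq X_i'$, all of size $2m$. Delete $W_1\setminus W_1'$ from $D_1$. Now $D_1$ is disjoint from $D_2$, and meets $C'$ exactly in $W_1'$, which is well-linked in $D_1$.

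Take a linkage in $C'$ from $X_1''\cup X_2''$ to $W_1'\cup W_2$. Its paths meet $D_1\cup D_2$ only in their last vertices. At least $m$ paths from $X_1''$ end in the same graph $D_j$, and then at least $m$ paths from $X_2''$ end in $D_{3-j}$. Adding $m$ such paths to each of these two graphs gives $F_1$ and $F_2$.
\end{proof}

\section{Books}\label{Books}

This section finds a $3$-book from a bag of large treewidth, and then increases the number of pages.

\begin{lem}\label{FindBook}
If $S$ is well-linked in $G$ and $w(G[S])\geq3c_1m$, then $G$ contains a $3$-book with a spine of size $m$. So does $H\mathbin{\square}K_2$, for every graph $H$ with $w(H)\geq3c_1m$.
\end{lem}

\begin{proof}
By Lemmas~\ref{Lean} and~\ref{Peel}, $G[S]$ contains a $2$-book with a spine $W$ of size $m$. By \eqref{Restrict}, $G-(S\setminus W)$ is a third page. In $H\mathbin{\square}K_2$, find two pages in one copy of $H$. The other copy, together with $W$ and the edges joining it to $W$, is a third page.
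\end{proof}

To \emph{restrict} a page to a subset of the spine is to delete the other spine vertices from it. By \eqref{Restrict}, the subset stays well-linked.

For $Y\subseteq V(J)\cap V(G)$, say $J$ is a \emph{$Y$-minor} of $G$ if $J$ is a minor of $G$ with each $y\in Y$ in its own branch set. This relation is transitive. If a subgraph meets the rest of a graph only in $Y$, then we can replace it by any of its $Y$-minors without affecting the rest.

\begin{lem}\label{Amplify}
There exists $c_3$ such that for all integers $h,m\geq1$, every $3$-book with at least $c_3^hm$ spine vertices has, for some $m$-subset $Y$ of its spine, a $Y$-minor that is a $2^h$-book with spine $Y$.
\end{lem}

\begin{proof}
We first gain one page at the cost of a factor $2c_2^2$. Consider an $r$-book, where $r\geq3$, whose spine is the disjoint union of sets $X_1,X_2$ of size $c_2^2m$. Lemma~\ref{Split} gives disjoint subgraphs $F_1,F_2$ of page~1, with $X_i'\subseteq X_i$ of size $c_2m$ well-linked in $F_i$. Restrict page~2 to $X_1'\cup X_2'$. There Lemma~\ref{Split} gives disjoint subgraphs $F_1',F_2'$, with $X_i''\subseteq X_i'$ of size $m$ well-linked in $F_i'$. Delete $X_i'\setminus X_i''$ from $F_i$. Restrict page~3 to $X_1''\cup X_2''$, and restrict the later pages to $X_1''$. Contract the paths of an $X_1''$--$X_2''$ linkage in page~3, and discard the rest of that page. Now $F_1,F_2,F_1',F_2'$ and the $r-3$ later pages form an $(r+1)$-book with spine $X_1''$.

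Let $c_3:=2(2c_2^2)^4$, and use induction on $h$. The case $h=1$ is trivial. For $h\geq2$, four applications of the above give a $7$-book whose spine is the disjoint union of sets $X_1,X_2$ of size $c_3^{h-1}m$. Restrict pages 1--3 to $X_1$ and pages 4--6 to $X_2$. By induction, these disjoint $3$-books yield $2^{h-1}$-books with spines $Y_1,Y_2$ of size $m$. Restrict page~7 to $Y_1\cup Y_2$, and contract a $Y_1$--$Y_2$ linkage in it.
\end{proof}

For a real number $N$, a \emph{$(Y,N)$-book} is a book with at least four pages whose spine consists of $Y$ and at least $N$ other vertices. For $Y'\subseteq Y$, deleting $Y\setminus Y'$ from it gives a $(Y',N)$-book.

\begin{lem}\label{Divide}
There exists $a$ such that for every integer $r\geq2$ and all $N\geq\max\{|Y|,1\}$, every $(Y,r^aN)$-book has a $Y$-minor that is the union of $r$ books, where each is a $(Y,N)$-book with at least $r$ pages, and any two meet exactly in $Y$.
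\end{lem}

\begin{proof}
Let $Y'\supseteq Y$ be a set of $m:=|Y|+r\lceil N\rceil\leq3rN$ spine vertices, and let $h:=\lceil\log(4r^2)\rceil\leq5\log r$. If $a$ is large enough, then at least $c_3^hm$ spine vertices lie outside $Y'$. Restrict three pages to these vertices. Lemma~\ref{Amplify} gives a $2^h$-book with a spine $Y''$ of size $m$. Restrict a fourth page to $Y'\cup Y''$, and contract a $Y'$--$Y''$ linkage in it. We obtain a book with spine $Y'$ and at least $4r^2$ pages. Give each of the $r$ required books $4r$ of these pages, restricted to $Y$ and its own $\lceil N\rceil$ vertices of $Y'\setminus Y$.
\end{proof}

\section{Routing in Books}\label{Routing}

This section shows how to join spine vertices in pairs, and proves Theorem~\ref{General}. The permitted pairs are the edges of a graph $Q$. Let $\alpha(Q)$ be the maximum size of a stable set in $Q$. It is essential for Theorem~\ref{Main} that the loss depends on $\alpha(Q)$ and not on $|V(Q)|$.

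\begin{lem}\label{Paths}
Let $D\geq2$ and $r:=\lceil100\log D\rceil$. Let $Q$ be a graph on a set $U$ of $n\geq1$ vertices with $\alpha(Q)\leq\min\{D,n/2\}$. Then every $r$-book with spine $U$ contains at least $n/r^5$ disjoint paths, each with its ends adjacent in $Q$.
\end{lem}

\begin{proof}
Suppose not. Let $\eta:=1/(200r)$ and $\ell:=3r^2$, so $(1+\eta)^\ell\geq2^{\eta\ell}>D$. We construct graphs $H_0\subseteq\dots\subseteq H_r$ on $U$ and sets $X_0\subseteq\dots\subseteq X_r\subseteq U$, such that $|X_j|\leq2j\eta n$ and each component of $H_j-X_j$ is stable in $Q$. Let $H_0$ be edgeless and $X_0:=\varnothing$.

Let $1\leq j\leq r$. The graph $H_{j-1}-X_{j-1}$ has at least $0.99n$ vertices, and each component has at most $n/2$. Taking components in decreasing order of size, we find a union of components with between $n/5$ and $n/2$ vertices. So this graph has two sets of $\lceil n/5\rceil$ vertices such that no component meets both. Take a linkage between them in page~$j$ with no internal vertex in $U$. Let $M_j$ be the matching that pairs the ends of each path, and let $H_j:=H_{j-1}+M_j$. Disjoint paths in $H_j$ give disjoint paths in the book with the same ends.

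Take a maximal set of disjoint paths in $H_j-X_{j-1}$, each of length at most $2\ell$ and with its ends adjacent in $Q$. They have at most $7r^2\cdot n/r^5\leq\eta n$ vertices in total. Delete these vertices. In every subgraph of what remains, each ball of radius $\ell$ is stable in $Q$, and so has at most $D$ vertices. Thus the balls $B_0,B_1,\dots$ around any vertex satisfy $|B_{i+1}|\leq(1+\eta)|B_i|$ for some $i<\ell$. Delete $B_{i+1}\setminus B_i$, set $B_i$ aside, and repeat on the rest. This deletes at most $\eta n$ further vertices. Adding all the deleted vertices to $X_{j-1}$ gives $X_j$.

Each $M_j$ has at least $n/5-n/100$ edges that avoid $X_r$. Each such edge joins distinct components of $H_{j-1}-X_r$. Charge it to an end whose component is no larger than the other. The component of that vertex is at least twice as large in $H_j-X_r$. Components of $H_r-X_r$ have at most $D$ vertices, so each vertex is charged at most $\log D$ times. Hence $0.19rn\leq n\log D$, a contradiction.
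\end{proof}

\begin{lem}\label{Pairing}
There exists $b$ such that the following holds. Let $D\geq4$, and let $Q$ be a graph with vertex set $Y$. For every $(Y,|Y|(\log D)^b)$-book there is a matching $M$ in $Q$ such that the graph $(Y,M)$ is a $Y$-minor of the book, and the set $U$ of unmatched vertices satisfies
\[|U|\leq|Y|/D\quad\text{or}\quad\alpha(Q[U])>\min\{D,|U|/2\}.\]
\end{lem}

\begin{proof}
Assume that $Y\neq\varnothing$, and let $r:=\lceil100\log D\rceil$. For large enough $b$ we have $r^{6a}\leq(\log D)^b$. So Lemma~\ref{Divide} gives $r^6$ books, each a $(Y,|Y|)$-book with more than $r$ pages. Start with $M=\varnothing$, and use these books in turn while $U$ satisfies neither condition.

In the current book, choose a set $U'$ of $|U|$ spine vertices outside $Y$. Take a $U$--$U'$ linkage in one page restricted to $U\cup U'$, and use it to copy $Q[U]$ to $U'$. Apply Lemma~\ref{Paths} to $r$ other pages restricted to $U'$, and extend the resulting paths along the linkage. We obtain at least $|U|/r^5$ disjoint paths with no internal vertex in $Y$, each joining the ends of an edge of $Q[U]$. Add these edges to $M$. If all the books are used, then $|U|\leq(1-r^{-5})^{r^6}|Y|\leq|Y|/D$.
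\end{proof}

\begin{lem}\label{Universal}
There exists $b'$ such that if $n\geq4$ and $\|J\|\leq n$ and $Y\subseteq V(J)$, then $J$ is a $Y$-minor of every $(Y,n(\log n)^{b'})$-book.
\end{lem}

\begin{proof}
Replace each vertex $v$ of $J$ by a path on $\deg(v)+1$ vertices starting at $v$, and attach the edges at $v$ to distinct vertices of this path. Then $J$ is a $Y$-minor of the resulting graph $J'$. The set $Y':=V(J')$ has size at most $2n$, and $E(J')$ is the union of three matchings $M_1,M_2,M_3$. Identify $Y'\setminus Y$ with a set of spine vertices outside $Y$. If $b'$ is large enough, then Lemma~\ref{Divide} gives three $(Y',2n(\log4n)^b)$-books.

In the $i$-th book, delete the vertices of $Y'$ not covered by $M_i$, and apply Lemma~\ref{Pairing} with $Q=M_i$ and $D=4n$. The edges of $Q[U]$ form a perfect matching of $U$, so $\alpha(Q[U])=|U|/2\leq D$. Hence $|U|\leq 2n/D<1$, and we obtain all of $M_i$.
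\end{proof}

\begin{proof}[Proof of Theorem~\ref{General}]
Take the tree-decomposition from Lemma~\ref{Lean}, and let $m:=\lceil\|X\|(\log\|X\|)^{b'}\rceil$. Suppose that some bag $S$ has $w(G[S])\geq3c_1c_3^2m$. By Lemmas~\ref{FindBook} and~\ref{Amplify}, $G$ has a $(\varnothing,m)$-book as a minor. By Lemma~\ref{Universal}, $X$ is a minor of $G$, a contradiction.
\end{proof}

\section{Complete Minors}\label{Complete}

This section proves Theorem~\ref{BookMinor}, and hence Theorem~\ref{Main}. Fix an integer $h\geq1$ such that $L:=2^h\geq(2h+1)^{2a}$. In particular, $L\geq8h$ and $\sqrt L>2^a$. Powers of $L$ include $L^0=1$.

An \emph{$(s,\Delta)$-system} is a bipartite graph between a set of \emph{centres} and a set $Y$, together with a partition of $Y$ into $Y_1$ and $Y_2$, such that:
\begin{itemize}
\item each centre has at most $s$ neighbours in each of $Y_1$ and $Y_2$;
\item any $y_1\in Y_1$ and $y_2\in Y_2$ have at most one common neighbour; and
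\item the graph $\Gamma$ on $Y$, whose edges are the pairs $y_1y_2$ with $y_i\in Y_i$ that have a common neighbour, has maximum degree at most $\Delta$.
\end{itemize}
A centre can be used to realise any one of up to $s^2$ edges of $\Gamma$. The next lemma builds a system in which $\Gamma$ has many edges, but $Y$ is small enough for Lemma~\ref{Universal} to be affordable. Fix $c_4$ such that $c_4\sqrt x\geq3L(2\log x+2)^{a+b}$ for all $x\geq1$.

\begin{lem}\label{System}
Let $s\leq\Delta$ be powers of $L$, let $n\geq2\Delta^4$ be a multiple of $s^2$, and let $|R|\leq n/\Delta$. Then every $(R,Lc_4n/\sqrt s)$-book has an $R$-minor that is the union of:
\begin{itemize}
\item an $(s,\Delta)$-system disjoint from $R$, with $|Y_1|,|Y_2|\leq n/\Delta$ and $|E(\Gamma)|\geq\frac n2(1+\frac1\Delta)$, and
\item an $(R\cup Y,c_4n/\sqrt\Delta)$-book that meets the system exactly in $Y$.
\end{itemize}
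\end{lem}

\begin{proof}
We use induction on $\Delta$. Let $N:=c_4n/\sqrt\Delta$. Then
\[N\geq\frac{3Ln}{\Delta}(2\log\Delta+2)^{a+b},\]
which gives the size conditions for each use of Lemmas~\ref{Divide} and~\ref{Pairing} below.

First suppose that $\Delta=s$. Let $Y$ be a set of $2n/s$ spine vertices outside $R$. The given book is an $(R\cup Y,2^aN)$-book, so Lemma~\ref{Divide} gives two $(R\cup Y,N)$-books. Keep one. Delete $R$ from the other, and apply Lemma~\ref{Divide} to obtain a $(Y,|Y|)$-book with at least $\log s+2$ pages. Let $Y'$ be a set of $|Y|$ of its spine vertices outside $Y$.

Starting from the singletons of $Y'$, merge connected sets in pairs $\log s+1$ times. Each time, pick one vertex of $Y'$ from each set, restrict a new page to these vertices, and link half of them to the other half. We obtain $n/s^2$ disjoint connected sets, each with $2s$ vertices of $Y'$. A $Y'$--$Y$ linkage in one more page now gives, as a $Y$-minor, $n/s^2$ disjoint stars with $2s$ leaves each and with leaf set $Y$. Put $s$ leaves of each star in $Y_1$ and the rest in $Y_2$. Then $\Gamma$ consists of disjoint copies of $K_{s,s}$ and has $n$ edges, as required.

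Now suppose that $\Delta>s$. By induction, we have an $(s,\Delta/L)$-system with $|Y_i|\leq Ln/\Delta$ and $|E(\Gamma)|\geq\frac n2(1+\frac L\Delta)$, and an $(R\cup Y,\sqrt LN)$-book. Lemma~\ref{Divide} turns this book into $2h+1$ books, each an $(R\cup Y,N)$-book. Keep one. Use the others for $2h$ rounds, $h$ for each of $Y_1$ and $Y_2$. A round for $Y_i$ will at least halve $|Y_i|$, at most double the maximum $\Gamma$-degree in $Y_i$, and not increase degrees in $Y_{3-i}$. So $\Gamma$ has maximum degree at most $\Delta$ throughout, and finally $|Y_i|\leq n/\Delta$.

In a round for $Y_i$, let $Q$ be the graph on $Y_i$ in which two vertices are adjacent if they have no common neighbour in $\Gamma$. Then $\alpha(Q)\leq1+\Delta(\Delta-1)\leq\Delta^2$. Delete $R\cup Y_{3-i}$ from an unused book, and apply Lemma~\ref{Pairing} to it with $D=\Delta^2$. We obtain a matching $M$ whose unmatched set $U$ satisfies
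\[|U|\leq\max\{Ln/\Delta^3,\,2\Delta^2\}\leq n/\Delta^2.\]
Delete $U$, and contract each edge of $M$ into one of its ends. Delete from the unused books the vertices that have left $Y_i$. By the definition of $Q$, the contractions preserve $|E(\Gamma)|$ and the first two properties of a system. Deleting $U$ destroys at most $n/\Delta$ edges of $\Gamma$. After all the rounds, since $L\geq8h$,
\[|E(\Gamma)|\geq\frac n2\Big(1+\frac L\Delta\Big)-\frac{2hn}\Delta\geq\frac n2\Big(1+\frac1\Delta\Big).\qedhere\]
\end{proof}

From now on, $R$ is the union of disjoint sets $R_1$ and $R_2$ of size $t$. We aim to join every vertex of $R_1$ to every vertex of $R_2$. Let $c_5:=2Lc_4$.

\begin{lem}\label{Round}
For each $\mu\geq1$, the following holds for all sufficiently large $t$. Let $s\leq t^{1/3}$ be a power of $L$, and let $E\subseteq R_1\times R_2$ with $|E|\leq\beta t^2$. Then every $(R,c_5\mu t^2/\sqrt s)$-book has an $R$-minor with vertex set $R$ in which the number of non-adjacent pairs from $E$ is at most
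\[\big(4\beta/\mu+2\mu(s-1)^2\beta^2\big)t^2.\]
\end{lem}

\begin{proof}
Let $n$ be a multiple of $s^2$ with $\mu t^2\leq n\leq2\mu t^2$. Let $\Delta$ be a power of $L$ with $t^{1/3}\leq\Delta<Lt^{1/3}$. For large $t$ we have $2\Delta^4\leq n$ and $2\Delta\leq t$, so $|R|\leq n/\Delta$. Apply Lemma~\ref{System}, and note that $n/2\leq|E(\Gamma)|\leq\Delta|Y_1|\leq n$.

For each $y\in Y_i$, choose $\phi(y)\in R_i$ uniformly and independently at random. An edge $y_1y_2$ of $\Gamma$ is \emph{useful} if its image $(\phi(y_1),\phi(y_2))$ lies in $E$. A useful edge is \emph{blocked} if it is disjoint from some useful edge with the same centre. Disjoint edges have independent images, so the expected number of blocked edges is at most $n(s-1)^2\beta^2$.

Fix a pair in $E$, and let $\xi$ be the number of edges of $\Gamma$ with this image. Then $\mathbb E\xi=|E(\Gamma)|/t^2\geq\mu/2$. Two distinct edges with a common end both have this image with probability $t^{-3}$. Hence
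\[\operatorname{Var}\xi\leq\mathbb E\xi+2\Delta|E(\Gamma)|t^{-3}\leq2\,\mathbb E\xi.\]
By Chebyshev's inequality, $\mathbb P(\xi=0)\leq4/\mu$. So we can fix $\phi$ such that all but at most $(4\beta/\mu+2\mu(s-1)^2\beta^2)t^2$ pairs in $E$ are images of useful unblocked edges.

Let $J$ be the graph on $R\cup Y$ with edges $y\phi(y)$. Then $\|J\|\leq5n/\Delta$. For large $t$ we have $(5n/\Delta)(\log5n)^{b'}\leq c_4n/\sqrt\Delta$. By Lemma~\ref{Universal}, $J$ is an $(R\cup Y)$-minor of the remaining book. Contract each $y$ into $\phi(y)$.

The useful unblocked edges with a given centre pairwise intersect. Since $\Gamma$ is bipartite, they have a common end $y$ (if there are any). Contract the centre into $\phi(y)$. Now the image of every useful unblocked edge is an adjacent pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BookMinor}]
We may assume that $t$ is large. Define
\[\mu:=8L^2,\qquad\gamma:=\frac1{4\mu L^2},\qquad\mu_0:=\frac{4L^2}\gamma,\qquad N_j:=c_5\mu_0t^2L^{-j/2}.\]
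If $c$ is large enough, then by Lemma~\ref{Amplify} the given $3$-book has an $(R,N_{-1})$-book as a minor.

Perform the following step for $j=0,1,\dots$ while $L^j\leq t^{1/3}$. By Lemma~\ref{Divide}, turn the current $(R,N_{j-1})$-book into two $(R,N_j)$-books. Keep one for the next step. Apply Lemma~\ref{Round} to the other, where $s=L^j$ and $E$ is the set of pairs in $R_1\times R_2$ not yet made adjacent. Use the parameter $\mu_0$ if $j=0$, and $\mu\leq\mu_0$ otherwise.

We claim that at most $\gamma L^{-2(j+1)}t^2$ pairs remain after step $j$. For $j=0$ this holds since $s=1$ and $4/\mu_0=\gamma L^{-2}$. For $j\geq1$ we may take $\beta=\gamma L^{-2j}$, and then
\[4\beta/\mu+2\mu s^2\beta^2=\beta(4/\mu+2\mu\gamma)=\beta L^{-2}.\]

So at most $t^{4/3}$ pairs remain after the last step, while the unused book has $N_j\geq t^{11/6}$. Lemma~\ref{Universal} makes all these pairs adjacent. We obtain a $K_{t,t}$ minor, and thus a $K_t$ minor.
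\end{proof}

Lemma~\ref{FindBook} and Theorem~\ref{BookMinor} show that every well-linked set in a $K_p$-minor-free graph induces a subgraph of treewidth $O(p^2)$. With Lemma~\ref{Lean}, this proves Theorem~\ref{Main}. The same two results prove Corollary~\ref{Product}.

\section{Bags of Large Pathwidth}\label{Pathwidth}

This section proves Theorem~\ref{NoPathwidth}. The graph is a long triangulated cylinder that an optimal tree-decomposition must sweep one vertex at a time. Two extra vertices force the sweep to continue to the end, where we place $O$.

\begin{proof}[Proof of Theorem~\ref{NoPathwidth}]
We may assume that $k:=|V(O)|+1\geq4$. Let $n$ be sufficiently large in terms of $k$. Start with the graph on $\{1,\dots,n\}$ in which $i$ and $j$ are adjacent whenever $|i-j|\in\{1,k-1,k\}$. Let $U:=\{n-k,\dots,n-2\}$. Add a copy of $O$ on $U$ in which no two edges cross with respect to the natural cyclic order. Finally, join $n-1$ and $n$ to every vertex of $U$. Call this graph $G$. Every edge $ij$ has $|i-j|\leq k$, so $\tw(G)\leq k$.

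Call $W_i:=\{i,\dots,i+k-1\}$ a \emph{window}. The vertices of a window form a cycle in their natural order. To draw $G-\{n-1,n\}$ in the plane, start with the cycle $W_1$. When $W_i$ bounds the outer face, add $i+k$ and join it to $i+k-1$, $i$ and $i+1$, which are consecutive on that cycle. Now $W_{i+1}$ bounds the outer face. At the end $U$ lies on the outer face, where we draw the edges of $O$.

Fix an optimal tree-decomposition of $G$, and call a set \emph{covered} if it lies in a bag. We use the following standard fact.

\begin{claim}
Let $S$ be covered. Let $C$ be a non-empty connected set, disjoint from $S$, in which every vertex of $S$ has a neighbour. Then $S\cup\{z\}$ is covered for some $z\in C$. In particular, $|S|\leq k$.
\end{claim}

Indeed, say $S\subseteq B_x$. The nodes whose bags meet $C$ form a subtree. Let $y$ be its closest node to $x$. Each vertex of $S$ lies in $B_x$ and in some bag of this subtree, and hence in $B_y$. This proves the claim.

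We first show that some window is covered. There is a bag $B$ such that every component of $G-B$ has at most $n/2$ vertices~\cite{RS2}. The set $V(G)\setminus B$ is a union of at most $k+2$ intervals, so some component $C$ of $G-B$ contains a window. Let $S\subseteq B$ be the neighbourhood of $C$. By the claim, $|S|\leq k$. At least $n/2-k$ vertices lie outside $C\cup S$. They form at most $k+1$ intervals, so they also include a window. Thus two windows lie in different components of $G-S$.

Each residue class modulo $k$ forms a path meeting both windows. So $S$ has exactly one vertex in each class, and that vertex lies between the two windows. Call a vertex \emph{low} or \emph{high} if it is respectively smaller or larger than the vertex of $S$ in its class. Low vertices are in the component of the earlier window, and high vertices are in the component of the later one. So no edge joins a low vertex to a high vertex.

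Let $i:=\min S$. Suppose that $j\in S$ and $j+1\notin S$, where $j\leq i+k-2$. Then $j+1$ is low, since $j+1-k<i$. But $j+1$ is adjacent to the high vertex $j+k$, a contradiction. Hence $S=W_i$. This window is covered, and $i\leq n-k$.

We now show that if $W_i$ is covered and $i<n-k$, then $W_{i+1}$ is covered. Let $C:=\{i+k,\dots,n\}$. The vertex $i$ has the neighbour $i+k$ in $C$. Every other $j\in W_i$ has two neighbours in $C$, namely $j+k-1$ and $j+k$ if $j\leq n-k$, and $n-1$ and $n$ otherwise. By the claim, $W_i\cup\{z\}$ is covered for some $z\in C$. Every vertex $j\leq n-2$ has two larger neighbours, and $n-1$ is adjacent to $n$. So $C\setminus\{z\}$ is connected and contains a neighbour of $z$. If $z\neq i+k$, then all $k+1$ vertices of $W_i\cup\{z\}$ have a neighbour in $C\setminus\{z\}$, contrary to the claim. Thus $z=i+k$, and $W_{i+1}$ is covered.

By induction, $W_{n-k}$ is covered. It contains $U$, as required.
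\end{proof}

\section{Open Problems}

Our results leave the following questions.
\begin{enumerate}
\item Does every $K_6$-minor-free graph have an optimal tree-decomposition with bags of bounded pathwidth?
\item Is there a function $f$ such that every $K_p$-minor-free graph $G$ has a tree-decomposition of width at most $\tw(G)+f(p)$ whose bags have pathwidth at most $f(p)$?
\item For which graphs $X$ can the polylogarithmic factor in Theorem~\ref{General} be replaced by a constant? By Theorem~\ref{Main}, this is possible whenever $|E(X)|=\Omega(|V(X)|^2)$.
\end{enumerate}

\end{document}
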